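\documentclass{amsart}

\usepackage{amssymb,amsmath,cite,url}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Infinite lattices of varieties with both chain conditions]
{Infinite lattices of monoid varieties\\ with both chain conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a monoid variety whose subvariety lattice is infinite but has length four. Thus the ascending and descending chain conditions together do not force a variety of monoids, or of semigroups, to have finitely many subvarieties. The example comes from a general realization theorem. For every sufficiently large prime $p$ and every Noetherian module $M$ over a countable ring of characteristic $p$, there is a variety of groups of exponent $p$ whose entire subvariety lattice is the dual of the submodule lattice of $M$ with a two-element chain adjoined below.
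\end{abstract}

\maketitle

\section{Background and overview}
\label{sec: introduction}

A variety is \textit{small} if it has finitely many subvarieties. The problem of describing small semigroup varieties goes back to the 1971 survey of Trevor Evans~\cite{Evans-71}. It is usually studied together with two weaker properties. A variety $\mathbf V$ \textit{satisfies the ACC} [\textit{the DCC}] if its subvariety lattice $\mathfrak L(\mathbf V)$ has no infinite strictly ascending [descending] chain. The three properties are surveyed in~\cite[Section~10]{SVV-09} for semigroups and in~\cite[Section~7]{GLV-22} for monoids.

A basic question is whether an infinite chain is the only obstruction to being small. For locally finite varieties it is. Indeed, under the ACC every subvariety is generated by a finite algebra and so has finitely many maximal subvarieties; the DCC and K\"onig's lemma then make the lattice finite. Sergey Gusev~\cite{Gusev-25} classified the varieties of aperiodic monoids with central idempotents having each of the three properties, and found that in this class the ACC alone implies smallness. He later characterized the Cross varieties of all aperiodic monoids~\cite{Gusev-26}. In the other direction, Mark Sapir~\cite{Sapir-91} found a semigroup variety with the ACC but without the DCC. He also showed that joins and covers of small semigroup varieties need not be small; for monoids this is due to Gusev~\cite{Gusev-19}. To our knowledge, no non-small variety of semigroups, monoids or groups with both chain conditions was known.

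We show that such varieties exist, and that they can be found among varieties of groups of prime exponent. In fact we prescribe the whole subvariety lattice, not just an interval in it: above its two lowest elements, it can be dual to the submodule lattice of any Noetherian module over a countable ring of characteristic $p$. The closest earlier result is the theorem of Pavel Kozhevnikov~\cite{Kozhevnikov-12} that uncountably many group varieties of large prime exponent have a three-element subvariety lattice. In our theorem this lattice corresponds to the zero module.

Our variety is generated by a central extension of a Tarski monster $G$. The module is the centre, and the ring acts on it through automorphisms of $G$. The main new idea is to build $G$ and the extension simultaneously, so that the cocycle of the extension can be read off from finitely many word maps on $G$. This gives control over all identities.

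We rely on Alexander Ol'shanskii's theory of graded presentations~\cite{Olshanskii-91}; the results we use are stated in Proposition~\ref{P: Olshanskii}. Several other ideas are also borrowed. Our relators are modelled on those in~\cite[\S\S27, 29]{Olshanskii-91} (see also Sergei Ivanov and Andrei Storozhev~\cite{IS-05}), and extensions are obtained from asphericity as in~\cite[\S\S31, 32]{Olshanskii-91}. Denis Osin and Dmitriy Sonkin~\cite{OS-06} showed that, in certain monsters, a conjugate of the standard generating tuple consists of words of bounded length in any non-commuting pair. Obtaining automorphisms of a monster by making it normal in a larger group is an idea of Viatcheslav Obraztsov~\cite{Obraztsov-96}.

The results are stated in Section~\ref{sec: main}, and the necessary background is collected in Section~\ref{sec: preliminaries}. Section~\ref{sec: auxiliary} contains the construction and the study of word maps. The proofs are completed in Section~\ref{sec: proof}.

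\section{Our main results}
\label{sec: main}

Let $\mathbf T$ be the trivial variety and $\mathbf A_p$ the variety of abelian groups of exponent dividing $p$. In a group of exponent $p$, we have $x^{-1}=x^{p-1}$ and $1=x^p$. Hence a variety of such groups is also a variety of monoids and a variety of semigroups, and its subvariety lattice is the same in all three senses. Rings are associative with identity, and modules are unital left modules.

Our first main result is a realization theorem.

\begin{theorem}
\label{T: realization}
There is a number $p_0$ with the following property. Let $p>p_0$ be a prime, and let $M$ be a Noetherian module over a countable ring of characteristic $p$. Then there is a variety $\mathbf V$ of groups of exponent $p$ whose non-abelian subvarieties form an interval of $\mathfrak L(\mathbf V)$ anti-isomorphic to the submodule lattice of $M$. The only other subvarieties of $\mathbf V$ are $\mathbf T$ and $\mathbf A_p$, and they lie below this interval.
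\end{theorem}

A lattice has \textit{length} $k$ if its longest chain has $k+1$ elements. Our second main result concerns the finiteness conditions.

\begin{theorem}
\label{T: ACC+DCC}
For every prime $p>p_0$, there is a variety of groups of exponent $p$ whose subvariety lattice is infinite and has length four. In particular, there are non-small varieties of groups, of monoids and of semigroups that satisfy both the ACC and the DCC. Every group variety whose subvariety lattice has length at most three is small.
\end{theorem}

The same example shows that joins and covers destroy smallness already for groups.

\begin{corollary}
\label{C: join}
There are two group varieties with four subvarieties each whose join covers both of them and is not small.
\end{corollary}

Other choices of the module give the following.

\begin{corollary}
\label{C: lattices}
For every prime $p>p_0$, the subvariety lattices of group varieties of exponent $p$ include:
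\begin{itemize}
\item[\textup{(i)}] every finite distributive lattice with a two-element chain adjoined below;
\item[\textup{(ii)}] continuum many pairwise non-isomorphic lattices of length five.
\end{itemize}
\end{corollary}

\section{Preliminaries}
\label{sec: preliminaries}

\subsection{Words and identities}

Let $\mathcal F$ be the free group on a countably infinite set of variables. Its elements are written in bold. We put $[x,y]:=xyx^{-1}y^{-1}$, and denote the first two derived subgroups of $\mathcal F$ by $\mathcal F'$ and $\mathcal F''$.

For a group $E$, let $\var E$ be the variety it generates and $\Id(E)$ the set of all $\mathbf f\in\mathcal F$ such that $E$ satisfies $\mathbf f\approx1$. The lattice $\mathfrak L(\var E)$ is anti-isomorphic to the lattice of fully invariant subgroups $\Sigma$ of $\mathcal F$ containing $\Id(E)$. The set $\Sigma(E)$ of all values in $E$ of words from $\Sigma$ is a fully invariant subgroup of $E$.

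\subsection{Graded presentations}

We recall a special case of the setting of~\cite[\S25]{Olshanskii-91}. That theory fixes small parameters $\alpha,\delta,\zeta,\dots$ and large integers $h=\delta^{-1}$ and $d$. Its last parameter $n$ may be any sufficiently large integer. Put $L:=\lfloor100\zeta^{-1}\rfloor$; then $100<h<L<d$. For a prime $p$, put
\[
n:=\lfloor p/(2hL)\rfloor\quad\text{and}\quad q:=\lfloor p/(2L)\rfloor.
\]
Throughout, $p$ is sufficiently large in terms of the fixed parameters only. In particular,
\begin{equation}
\label{parameters}
q>2d,\qquad 2Lq<p\le3Lq,\qquad n>200Ld.
\end{equation}

Let $F$ be the free group on an alphabet $\mathcal A$, possibly infinite. Words over $\mathcal A^{\pm1}$ are denoted by capital letters, and $|X|$ is the length of $X$. Groups $H(0)=F,H(1),\dots$ are defined inductively. Given $H(i-1)$, choose a maximal set of words of length $i$, called \textit{periods of rank $i$}, such that in $H(i-1)$ none of them is conjugate to a power of a shorter word, or to another of them or its inverse. The group $H(i)$ is obtained from $H(i-1)$ by imposing \textit{relators of rank $i$}. These are the words $A^p$ for some periods $A$ of rank $i$ (the \textit{first type}), and some words
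\begin{equation}
\label{second type}
T_1A^{m_1}T_2A^{m_2}\cdots T_hA^{m_h},
\end{equation}
where $A$ is a period of rank $i$ (the \textit{second type}). The group defined by the relators of all ranks is denoted by $H=F/N$.

We read the indices in~\eqref{second type} modulo $h$. Up to a cyclic shift, the inverse of~\eqref{second type} has the same form. Consider two words of this form with the same period $A$ of rank $i$, the second one having entries $T'_k$ and $m'_k$. A \textit{match} between them consists of positions $k,k'$ and integers $\rho_s,\tau_s$ such that
\begin{align*}
T'_{k'+s}&=A^{\rho_s}T_{k+s}A^{\tau_s}\ \text{ in }H(i-1)&&(0\le s\le30),\\
m_{k+s}&=\tau_s+m'_{k'+s}+\rho_{s+1}&&(0\le s<30).
\end{align*}
We call the presentation \textit{admissible} if its relators~\eqref{second type} of each rank $i$ satisfy the following conditions:
\begin{itemize}
\item[(A1)] the $m_k$ have the same sign, $|m_k|\ge n$, $m_k/m_{k'}\le1+\delta/2$ for all $k,k'$, and $\sum_k|m_k|<p$;
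\item[(A2)] $|T_k|<di$, and in $H(i-1)$ the word $T_k$ neither equals a shorter word nor lies in $\langle A\rangle$;
\item[(A3)] every match between relators or their inverses is trivial: it involves one relator taken twice with the same sign, $k=k'$, and all $\rho_s,\tau_s$ are zero.
\end{itemize}
An admissible presentation satisfies Ol'shanskii's condition~R. In particular, (A3) is stronger than his conditions R5 and R6, which forbid coincidences only along about $\alpha^{-1}$ consecutive syllables. (A common subword of that size yields a match, because $A$ is not a proper power, while the $T_k$ are short and lie outside $\langle A\rangle$.)

\subsection{Some known results}

The next proposition collects results from~\cite{Olshanskii-91}. For~(i), see \S25 and Theorems~26.4 and~26.5. Item~(ii) is Lemma~25.4. Items~(iii) and~(iv) are the estimates of \S\S22, 23 for smooth sections and for perimeters of cells, which apply by \S26. Item~(v) is Lemma~25.21; a version of it is also stated in~\cite[Section~2]{OS-06}. Item~(vi) is the description in \S32 of the relation module of an aspherical graded presentation, which applies by \S25. We have weakened the constants in (ii)--(iv).

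\begin{proposition}
\label{P: Olshanskii}
Let $H=F/N$ be given by an admissible presentation.
\begin{itemize}
\item[\textup{(i)}] Every element of $H$ is conjugate to a power of a period. A period $A$ has order $p$ if $A^p$ is a relator, and infinite order otherwise. If $A,C$ are periods and $zA^kz^{-1}=C^l\ne1$ in $H$, then $A$ and $C$ coincide and $z\in\langle A\rangle$.
\item[\textup{(ii)}] Words $X,Y$ that are conjugate in $H$ are conjugate by a word of length at most $|X|+|Y|$.
\item[\textup{(iii)}] If $X$ is conjugate in $H$ to $C^k$, where $C$ is a period and $0<|k|<p/2$, then $|k||C|<2|X|$.
\item[\textup{(iv)}] If $X=1$ in $H$ and $|X|<ni/2$, then $X=1$ in $H(i-1)$.
\item[\textup{(v)}] Let $C$ be a period of order $p$, let $L<|k|<p/2$, and let $w\in H$ be such that $[C^k,w]$ has order $p$. Then the pair $([C^k,w],C^k)$ is conjugate to a pair $(A^l,B)$, where $A$ is a period, $0<|l|\le L$ and $|B|<d|A|$.
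\item[\textup{(vi)}] The $\mathbb ZH$-module $N/[N,N]$ is the direct sum of the cyclic submodules generated by the relators. The summands corresponding to relators of the second type are free.\qed
\end{itemize}
\end{proposition}

Item~(v) is usually stated for $k>0$ and for $w$ shortest in $\langle C^k\rangle w\langle C^k\rangle$. This makes no difference: changing $w$ within this double coset conjugates the pair, and changing the sign of $k$ inverts both entries up to simultaneous conjugation.

The proposition also applies to $H(i-1)$, since we may impose no relators from rank $i$ on. So a period $A$ of rank $i$ has infinite order in $H(i-1)$, and in this group
\begin{equation}
\label{double coset}
T\notin\langle A\rangle\ \text{ and }\ A^\rho TA^\tau=T\quad\text{imply}\quad\rho=\tau=0.
\end{equation}

\section{Several auxiliary results}
\label{sec: auxiliary}

\subsection{Modules and equivariant operations}

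Let $M$ be a Noetherian module over a countable ring $R$ of characteristic $p$. If $M$ has $k$ generators, then the module of columns $M^{2k}$ over the ring of $2k\times2k$ matrices over $R$ is cyclic and has the same submodule lattice. Every such matrix is a sum of four invertible block matrices:
\[
\begin{pmatrix}r_1&r_2\\r_3&r_4\end{pmatrix}=
\begin{pmatrix}r_1&1\\1&0\end{pmatrix}+
\begin{pmatrix}0&-1\\-1&r_4\end{pmatrix}+
\begin{pmatrix}1&r_2\\0&1\end{pmatrix}+
\begin{pmatrix}-1&0\\r_3&-1\end{pmatrix}.
\]
We therefore assume from now on that $M=Rm_0$ and that every element of $R$ is a sum of four units.

Let $\Lambda$ be a free group of countably infinite rank. It acts on $M$ through a fixed homomorphism onto the group of units of $R$. Fix maps $\ell_1,\dots,\ell_4\colon M\to\Lambda$ such that
\[
m=\ell_1(m)m_0+\dots+\ell_4(m)m_0\quad\text{for all }m\in M.
\]
An operation $f\colon\Lambda^r\to\Lambda$ is \textit{equivariant} if $f(\lambda\lambda_1,\dots,\lambda\lambda_r)=\lambda f(\lambda_1,\dots,\lambda_r)$ identically. The next lemma uses an equivariant form of Sierpi\'nski's reduction of operations to binary ones~\cite{Sierpinski-45}.

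\begin{lemma}
\label{L: operations}
There are binary equivariant operations $o_0,o_1,\dots$ on $\Lambda$ with the following property. For every $r\ge1$ and every submodule $U$ of $M$, there are $e_1,\dots,e_k\in U$ and $r$-ary compositions $f_1,\dots,f_k$ of the $o_\nu$ and projections such that
\begin{equation}
\label{division}
\sum_{s=1}^r\lambda_sm_0=\sum_{j=1}^kf_j(\lambda_1,\dots,\lambda_r)e_j
\end{equation}
whenever the left-hand side lies in $U$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ list a finite generating set of $U$, each generator being repeated four times. Every element of $U$ is then a linear combination of the $e_j$ with unit coefficients. So we can define the $f_j$ on tuples with $\lambda_1=1$ in such a way that~\eqref{division} holds when required. Their equivariant extensions have the required property on all tuples. There are countably many pairs $(r,U)$. Hence it suffices to show that each equivariant operation $f\colon\Lambda^r\to\Lambda$ is a composition of binary equivariant operations and projections.

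This is clear for $r\le2$. Let $r\ge3$, and let $\iota_1,\iota_2\colon\Lambda\to\Lambda$ be injections whose images are disjoint subsets of a free basis. The map
\[
\pi(\lambda_1,\dots,\lambda_r):=
\bigl(\lambda_1\iota_1(\lambda_1^{-1}\lambda_2),\ \lambda_1\iota_2(\lambda_1^{-1}\lambda_3),\ \lambda_4,\dots,\lambda_r\bigr)
\]
commutes with left multiplication. It is injective, because $\iota_1(\lambda)^{-1}\iota_2(\lambda')$ determines $\lambda$ and $\lambda'$. Thus $f=f'\circ\pi$ for an equivariant operation $f'$ of arity $r-1$; outside the image of $\pi$, take $f'$ to be the first projection. Induction on $r$ completes the proof.
\end{proof}

\subsection{The presentation}
\label{subsec: presentation}

Put
\[
\mathcal A:=\{a,b_0,b_1,\dots\}\cup\{t_\lambda\mid1\ne\lambda\in\Lambda\}.
\]
We write $b:=b_0$ and let $t_1$ be the empty word. Define $\chi\colon F\to\Lambda$ by $\chi(a)=\chi(b_\nu)=1$ and $\chi(t_\lambda)=\lambda$. The kernel of $\chi$ is generated by the Schreier words $t_\lambda Xt_{\lambda\chi(X)}^{-1}$, where $\lambda\in\Lambda$ and $X\in\mathcal A$. Enumerate them as $Y_0,Y_1,\dots$; each has length at most three. Put
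\[
\Phi(\lambda):=(t_\lambda at_\lambda^{-1},\ t_\lambda bt_\lambda^{-1}).
\]
We now define finitely many words in two variables, then the values we want them to take, and finally relators that force these values.

\smallskip
\noindent\textit{The words.}
For a pair of integers $\xi=(\xi_1,\xi_2)$ with $0\le\xi_1,\xi_2\le n^{2/3}$, put
\begin{gather*}
n_k(\xi):=n+k^4+\xi_1k^2+\xi_2k\qquad(1\le k\le h),\\
\mathbf e_\xi(x,y):=(xy^{-1})^{n_1(\xi)}\,x\,(xy^{-1})^{n_2(\xi)}\,x\cdots x\,(xy^{-1})^{n_h(\xi)}.
\end{gather*}
The sum $\sum_kn_k(\xi)$ is the same for $\xi^+:=(\sum_{k=1}^hk,0)$ and $\xi^-:=(0,\sum_{k=1}^hk^2)$. Hence
\[
\mathbf z:=\mathbf e_{\xi^+}\mathbf e_{\xi^-}^{-1}\in\mathcal F'.
\]
Let $D:=15Ld$ and $\kappa:=2D(h-1)$. Let $J$ consist of the numbers $1,\dots,6$ and the triples $(k,s,e)$ with $0\le k<p$, $1\le s\le4$ and $e\in\{1,2\}$. Choose pairs $\xi(j,r)$, for $j\in J$ and $1\le r\le2D$, distinct from each other and from $\xi^\pm$. This is possible because $2D(8p+6)+2<n^{4/3}$ for large $p$. Put
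\[
\mathbf w_j(x,y):=\mathbf e_{\xi(j,1)}\cdots\mathbf e_{\xi(j,2D)}\,x^{-\kappa}\qquad(j\in J).
\]
Since $\mathbf e_\xi(x,x)=x^{h-1}$, we have
\begin{equation}
\label{diagonal}
\mathbf w_j(x,x)=1\ \text{ in }\mathcal F.
\end{equation}

\smallskip
\noindent\textit{The targets.}
Suppose that $\Gamma=F/K$ is given by an admissible presentation with $K\subseteq\ker\chi$, and that some relators of the second type are \textit{marked}. By Proposition~\ref{P: Olshanskii}(vi), there is a unique homomorphism $\mu\colon K\to M$ that sends the marked relators to $m_0$ and the other relators to $0$, and satisfies
\[
\mu(ZXZ^{-1})=\chi(Z)\mu(X)\qquad(Z\in F,\ X\in K).
\]
Well-order the words so that shorter words come first. Order the integers as $0,1,-1,2,\dots$, and order tuples lexicographically. For a word $X$, let $(P,k,Z)$ be the least triple such that $X=ZP^kZ^{-1}$ in $\Gamma$. Put
\[
\sigma(X):=ZP^kZ^{-1}\quad\text{and}\quad
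c(X,Y):=\mu\bigl(\sigma(X)\sigma(Y)\sigma(XY)^{-1}\bigr).
\]
These depend only on the elements of $\Gamma$ represented by $X$ and $Y$.

For $B,B'\in\ker\chi$, the \textit{targets} of $(B,B')$ in $\Gamma$ are the following words $O_j\in\ker\chi$, $j\in J$. All equations are read in $\Gamma$. A target is undefined if the corresponding equations have no solution.
\begin{itemize}
\item[(T1)] $O_1:=B$.
\item[(T2)] Let $W$ be the least word with $\chi(W)=1$ and $WBW^{-1}=B'$. Put $O_2:=W$ and
\[
(O_{k,s,1},O_{k,s,2}):=\Phi\bigl(\ell_s(c(WB^k,B))\bigr).
\]
\item[(T3)] Let $(\nu,Z)$ be least with $B=Zb_\nu^qZ^{-1}$ and $B'=Zab_\nu^qa^{-1}Z^{-1}$. Put $O_3:=Zb_{\nu+1}Z^{-1}$ and $O_4:=ZY_\nu Z^{-1}$.
\item[(T4)] Let $(\nu,Z,Z')$ be least with $B=Zb_\nu^qZ^{-1}$ and $B'=Z'b_\nu^q(Z')^{-1}$. Put
\[
(O_5,O_6):=\Phi\bigl(o_\nu(\chi(Z),\chi(Z'))\bigr).
\]
\end{itemize}

\smallskip
\noindent\textit{The relators.}
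Take the letters of $\mathcal A$ as the periods of rank $1$. In every rank, the relators of the first type are the words $A^p$ with $\chi(A)=1$. There are no relators of the second type in rank~$1$.

Let $i\ge2$, and suppose that $H(i-1)$ has been given by an admissible presentation whose relators lie in $\ker\chi$. Consider all triples $(A,l,B)$ such that
\begin{itemize}
\item $A$ is a period of rank $i$, $\chi(A)=1$ and $0<|l|\le L$;
\item $\chi(B)=1$, $|B|<di$ and $B\notin\langle A\rangle$ in $H(i-1)$.
\end{itemize}
Call $(A,l,B)$ and $(A,l,B_1)$ equivalent if $B$ and $B_1$ are conjugate in $H(i-1)$ by a power of $A$. In each class, select one triple with $B$ as short as possible.

Fix a selected triple and put $B':=A^{-l}B$. Compute the targets $O_j$ of $(B,B')$ in $H(i-1)$. For each $j\in J$, let $Q$ be a word of length at most $Di$ equal to $O_jB^\kappa$ in $H(i-1)$. If $O_j$ is undefined or there is no such word, let $Q$ be empty. Write $Q=Q_1\cdots Q_D$ with $|Q_r|\le i$, and put
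\[
P_r:=t_{\chi(Q_1\cdots Q_{r-1})}\,Q_r\,t_{\chi(Q_1\cdots Q_r)}^{-1}.
\]
Then $\chi(P_r)=1$ and $P_1\cdots P_D=Q$ in $F$. In $H(i-1)$, the letter $a$ has order $p$ and $A$ has infinite order. Hence $a,a^2\notin\langle A\rangle$, and we can choose $\varepsilon_r\in\{1,2\}$ with $P_ra^{-\varepsilon_r}\notin\langle A\rangle$. Put
\[
V_{\xi(j,2r-1)}:=P_ra^{-\varepsilon_r},\qquad V_{\xi(j,2r)}:=a^{\varepsilon_r}.
\]
For each of these indices $\xi$, let $S_\xi$ be a shortest word equal to $V_\xi^{-1}$ in $H(i-1)$. Put also $S_{\xi^+}=S_{\xi^-}:=a^{-1}$. The relators of the second type associated with the triple are
\begin{equation}
\label{relators}
S_\xi\,A^{ln_1(\xi)}BA^{ln_2(\xi)}B\cdots BA^{ln_h(\xi)},
\end{equation}
where $\xi$ runs over $\xi^\pm$ and all the $\xi(j,r)$. We mark the relator with $\xi=\xi^+$.

The word~\eqref{relators} lies in $\ker\chi$ and equals $S_\xi\mathbf e_\xi(B,B')$ in $F$. So, for each $j$ and the corresponding $Q$,
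\begin{equation}
\label{forced value}
\mathbf w_j(B,B')=QB^{-\kappa}\ \text{ in }H(i).
\end{equation}
The following lemma allows the induction to continue.

\begin{lemma}
\label{L: admissible}
The relators~\eqref{relators} satisfy \textup{(A1)--(A3)}.
\end{lemma}

\begin{proof}
For large $p$, we have $n\le n_k(\xi)\le(1+\delta/2)n$. Since $2hLn\le p$, this gives (A1). Condition (A2) holds by construction, as $|S_\xi|\le i+4<di$.

Consider a match between the relator given by $(A,l,B)$ and $\xi$, taken with sign $\varepsilon$, and the relator given by $(A,l',B_1)$ and $\xi'$, taken with sign $\varepsilon'$. At most two of its $31$ positions involve $S_\xi$ or $S_{\xi'}$. So there are ten consecutive positions at which $B^\varepsilon$ is matched with $B_1^{\varepsilon'}$. By~\eqref{double coset}, the numbers $\rho_s=\rho$ and $\tau_s=\tau$ are constant along them. Comparing the exponents between these positions, we get
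\[
\varepsilon l\,n_{k+\varepsilon s}(\xi)-\varepsilon'l'\,n_{k'+\varepsilon's}(\xi')=\rho+\tau\qquad(0\le s\le8)
\]
for some $k,k'\in\{1,\dots,h\}$. The left-hand side is a polynomial in $s$ of degree at most four, so it is constant. The coefficients of $s^4$ and $s^3$ give $\varepsilon l=\varepsilon'l'$ and $lk=l'k'$. As $k,k'>0$, it follows that $\varepsilon=\varepsilon'$, $l=l'$ and $k=k'$. The remaining coefficients give $\xi=\xi'$ and $\rho+\tau=0$.

Thus $B$ and $B_1$ are conjugate by a power of $A$, and the two selected triples coincide. The match therefore compares one relator with itself at the same position. All $\rho_s,\tau_s$ vanish by~\eqref{double coset}.
\end{proof}

\subsection{The groups $G$ and $E$}

Let $H=F/N$ be the resulting group, and let $G$ be the kernel of the induced homomorphism $\chi\colon H\to\Lambda$. From now on, $\mu$, $\sigma$ and $c$ refer to $H$ unless stated otherwise.

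Since $\Lambda$ is torsion-free, every non-trivial element of $G$ is conjugate to a power of a period lying in $G$. By Proposition~\ref{P: Olshanskii}(i), the group $G$ has exponent $p$, and for $1\ne g\in G$ the following holds:
\begin{itemize}
\item[($\ast$)] the centralizer of $g$ in $H$ is $\langle g\rangle$, and $g$ commutes with $zgz^{-1}$ only if $z\in\langle g\rangle$.
\end{itemize}
In particular, commutation is an equivalence relation on $G\setminus\{1\}$, and a non-trivial commutator $[g,z]$ does not commute with $g$. Also, $a$ commutes with no $b_\nu$, as these are distinct periods.

Let $F$ act on $M$ through $\chi$. The pairs $(-\mu(X),X)$ with $X\in N$ form a normal subgroup of $M\rtimes F$ that meets $M$ trivially. Let $\widetilde H$ be the quotient. Then $\widetilde H/M=H$, and every word $X\in N$ represents $\mu(X)$ in $\widetilde H$. Let $E$ be the preimage of $G$ in $\widetilde H$; the subgroup $M$ is central in $E$. If a word $X$ represents $g\in G$, let $\widetilde g\in E$ be the element represented by $\sigma(X)$. Thus
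\begin{equation}
\label{cocycle}
\widetilde g_1\widetilde g_2=c(g_1,g_2)\,\widetilde{g_1g_2}.
\end{equation}

\begin{lemma}
\label{L: cocycle}
The group $E$ has exponent $p$. For $g,g_1,g_2\in G$ and $z\in H$, we have $\widetilde{g^k}=\widetilde g^{\,k}$ and
\[
c(zg_1z^{-1},zg_2z^{-1})=\chi(z)c(g_1,g_2).
\]
If $g_1$ and $g_2$ commute, then $c(g_1,g_2)=0$.
\end{lemma}

\begin{proof}
Every element of $E$ is conjugate in $\widetilde H$ to some $mC^k$, where $m\in M$ and $C$ is a period in $G$. Since $\mu(C^p)=0$ and $pm=0$, the group $E$ has exponent $p$.

Clearly $\widetilde1=1$. Let $g\ne1$. The word $P$ in the definition of $\sigma$ is the same for all conjugates of all non-trivial powers of $g$, and it lies in $G$. Suppose that $ZP^kZ^{-1}=Z_1P^{k_1}Z_1^{-1}\ne1$ in $H$. By~($\ast$), $Z^{-1}Z_1\in\langle P\rangle$ in $H$ and $k\equiv k_1\pmod p$. The preimage of $\langle P\rangle$ in $E$ is abelian of exponent $p$, so the same equality holds in $\widetilde H$. Hence $\widetilde g$ may be computed from any expression $g=ZP^kZ^{-1}$ with this $P$. It follows that the map $g\mapsto\widetilde g$ respects powers and conjugation. The remaining claims follow from~\eqref{cocycle} and~($\ast$).
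\end{proof}

Let $g\in G$ be conjugate in $H$ to $C^k$, where $C$ is a period and $0<|k|<p/2$. We call $g$ \textit{low} if $|k|\le L$ and \textit{high} if $|k|\ge q$. By~\eqref{parameters}, the $q$th power of a low element is high. A \textit{special pair} is a pair $(u,wuw^{-1})$, where $u\in G$ is high and $w\in H\setminus\langle u\rangle$.

The next lemma shows that, for special pairs, the targets computed during the construction are not changed by later relators.

\begin{lemma}
\label{L: stability}
Every special pair is conjugate in $H$ to a pair $(B,B')=(B,A^{-l}B)$, where $(A,l,B)$ is a selected triple. If $O_j$ is a target of this pair in $H$, then $\mathbf w_j(B,B')=O_j$ in $H$.
\end{lemma}

\begin{proof}
Let $(u,v)=(u,wuw^{-1})$ be special. Then $uv^{-1}=[u,w]$ is a non-trivial element of $G$. By Proposition~\ref{P: Olshanskii}(v), the pair $(uv^{-1},u)$ is conjugate to some $(A^l,B)$ with $0<|l|\le L$ and $|B|<di$, where $i=|A|$. Here $\chi(A)=\chi(B)=1$, and $B\notin\langle A\rangle$ by~($\ast$).

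The element $u$ is conjugate to some $C^m$, where $C$ is a period and $q\le|m|<p/2$. Proposition~\ref{P: Olshanskii}(iii) and~\eqref{parameters} give
\begin{equation}
\label{rank is large}
q\le|m||C|<2di\quad\text{and}\quad p|C|<6Ldi.
\end{equation}
In particular, $i\ge2$. After conjugating by a power of $A$, we may assume that $(A,l,B)$ is selected. Note that $|B'|<2di$.

Call an equality of words \textit{short} if its two sides have total length at most $100Ldi$. By Proposition~\ref{P: Olshanskii}(iv), a short equality true in $H$ is true in $H(i-1)$. By Proposition~\ref{P: Olshanskii}(ii), we have $B=Z_0C^mZ_0^{-1}$ with $|Z_0|\le3di$. This equality and $C^p=1$ are short. Hence, by~\eqref{rank is large},
\begin{equation}
\label{powers}
\text{each power of $B$ equals in $H(i-1)$ a word of length at most $4Ldi$.}
\end{equation}

We claim that the targets defined in $H$ coincide with those in $H(i-1)$. They are defined through least solutions of certain equations, and every solution in $H(i-1)$ is a solution in $H$. Moreover, the homomorphism $\mu$ for $H(i-1)$ is a restriction of the one for $H$. So it suffices to check that the least solutions in $H$ give short equalities.

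In (T2), all elements conjugating $B$ to $B'$ have the same image under $\chi$, by~($\ast$). Thus $|W|\le3di$ by Proposition~\ref{P: Olshanskii}(ii). In (T3) and (T4), the index $\nu$ is unique by Proposition~\ref{P: Olshanskii}(i). In (T4), we have $|Z|\le3di$ and $|Z'|\le4di$, because $q<2di$. A solution $Z$ in (T3) differs from the word $Z$ in (T4) by a left factor from $\langle B\rangle$. So the least one has length at most $5Ldi$, by~\eqref{powers}. All the resulting equalities are short.

It remains to consider the values of $\sigma$ needed for $c(WB^k,B)$. By~\eqref{powers}, each of $WB^k$, $B$ and $WB^{k+1}$ equals in $H(i-1)$ a word $X$ with $|X|\le5Ldi$. Let $(P,r,Z)$ be the least triple for $X$ in $H$. If $X=1$ in $H$, then $\sigma(X)$ is empty. Otherwise $X$ is conjugate to a power of a period $C_1\in G$, and $|P|\le|C_1|$ by minimality. The word $P$ is conjugate to a non-trivial power of $C_1$, and hence to $C_1^{\pm1}$ by Proposition~\ref{P: Olshanskii}(iii). As $|r|<p/2$, the same item gives $|P^r|\le|r||C_1|<2|X|$. Therefore $|Z|\le3|X|$ and $|\sigma(X)|\le8|X|$. In both cases the equality $X=\sigma(X)$ is short. This proves the claim.

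Each target has length at most $10Ldi+3$. By~\eqref{powers}, the word $O_jB^\kappa$ equals in $H(i-1)$ a word of length at most $Di$. Now~\eqref{forced value} gives $\mathbf w_j(B,B')=O_j$.
\end{proof}

A \textit{frame} is a pair $(zaz^{-1},zbz^{-1})$ with $z\in H$. It determines $z$ by~($\ast$), and we call $\chi(z)$ its \textit{label}.

\begin{proposition}
\label{P: special pairs}
Let $(u,v)$ be a special pair.
\begin{itemize}
\item[\textup{(i)}] $\mathbf w_1(u,v)=u$.
\item[\textup{(ii)}] Suppose that $u$ and $v$ are conjugate in $G$, and put $w:=\mathbf w_2(u,v)$. Then $v=wuw^{-1}$. For $0\le k<p$, the four pairs $(\mathbf w_{k,s,1}(u,v),\mathbf w_{k,s,2}(u,v))$ are frames, and their labels $\lambda_1,\dots,\lambda_4$ satisfy
\[
\lambda_1m_0+\dots+\lambda_4m_0=c(wu^k,u).
\]
\item[\textup{(iii)}] If $(u,v)=(b_\nu^q,ab_\nu^qa^{-1})$, then $\mathbf w_3(u,v)=b_{\nu+1}$ and $\mathbf w_4(u,v)=Y_\nu$.
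\item[\textup{(iv)}] If $(u,v)=(z_1b_\nu^qz_1^{-1},z_2b_\nu^qz_2^{-1})$, then $(\mathbf w_5(u,v),\mathbf w_6(u,v))$ is a frame with label $o_\nu(\chi(z_1),\chi(z_2))$.
\item[\textup{(v)}] At any preimages of $u,v$ in $E$, the word $\mathbf z$ takes a value $\lambda m_0$ with $\lambda\in\Lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $(u,v)=(zBz^{-1},zB'z^{-1})$ as in Lemma~\ref{L: stability}. Then $\mathbf w_j(u,v)=zO_jz^{-1}$ for every target $O_j$ defined in $H$. Conjugation by $z$ multiplies labels on the left by $\chi(z)$.

Item~(i) follows from (T1), and (ii) from (T2) and Lemma~\ref{L: cocycle}. In~(iii), let $Z$ be as in (T3). Then $zZ$ centralizes $u$ and $v$, so $zZ=1$. In~(iv), let $Z,Z'$ be as in (T4). Then $\chi(zZ)=\chi(z_1)$ and $\chi(zZ')=\chi(z_2)$ by~($\ast$), and the claim follows because $o_\nu$ is equivariant.

Finally, the relators with indices $\xi^\pm$ show that $\mathbf e_{\xi^+}(B,B')=am_0$ and $\mathbf e_{\xi^-}(B,B')=a$ in $\widetilde H$. So $\mathbf z(B,B')=m_0$. Since $\mathbf z\in\mathcal F'$, its value does not change when the arguments are multiplied by central elements. Conjugating by a preimage of $z$ gives~(v).
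\end{proof}

Put
\[
\mathbf u(x,y):=\bigl[[x,y]^q,x^q\bigr]^q,\qquad
\mathbf a:=\mathbf w_{0,1,1}(\mathbf u,x\mathbf ux^{-1}),\qquad
\mathbf b:=\mathbf w_{0,1,2}(\mathbf u,x\mathbf ux^{-1}).
\]
These three words take the value $1$ on commuting pairs.

\begin{lemma}
\label{L: monster}
If $g,g'\in G$ do not commute, then $\mathbf u(g,g')$ is high and does not commute with $g$, and $(\mathbf a(g,g'),\mathbf b(g,g'))$ is a frame. The group $G$ is generated by $a$ and $b$, and it is simple and non-abelian.
\end{lemma}

\begin{proof}
Put $v_1:=[g,g']$ and $v_2:=[v_1^q,g^q]$. By~($\ast$), neither commutes with $g$. If $g$ is low, then $g^q$ is high, so $v_2^{-1}=[g^q,v_1^q]$ is low by Proposition~\ref{P: Olshanskii}(v). If $g$ is not low, the same item shows first that $v_1$ is low and then that $v_2$ is low. In both cases $u:=v_2^q$ is high. The pair $(u,gug^{-1})$ is special, and Proposition~\ref{P: special pairs}(ii) gives the frame.

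By Proposition~\ref{P: special pairs}(iii), the subgroup $\langle a,b_\nu\rangle$ contains $b_{\nu+1}$ and $Y_\nu$. Hence $G=\langle a,b\rangle$. As $G$ is normal in $H$, every frame generates $G$, and so does every non-commuting pair. A proper normal subgroup of $G$ is therefore abelian, and it is trivial by~($\ast$).
\end{proof}

\subsection{Word maps on $G$}

Fix $r\ge2$, and let $\mathcal W$ be the group of maps $G^r\to G$ defined by words in $r$ variables. A subset of $G^r$ is \textit{constructible} if it is a finite Boolean combination of sets $\{f=1\}$ with $f\in\mathcal W$. Let $\Omega$ be the constructible set of tuples that generate a non-abelian subgroup. For $f\in\mathcal W$ and $P\subseteq G^r$, let $f_P$ be the map equal to $f$ on $P$ and to $1$ elsewhere.

We call $u\in\mathcal W$ \textit{regular} if all its non-trivial values are high and there is $g\in\mathcal W$ such that $[u,g]\ne1$ wherever $u\ne1$. Inverses and conjugates of regular maps are regular. If $u$ is regular and $u_P\in\mathcal W$, then $u_P$ is regular too. By Proposition~\ref{P: special pairs}(i) and~\eqref{diagonal}, for every regular $u$ and every $e\in\mathcal W$,
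\begin{equation}
\label{cut}
\mathbf w_1(u,eue^{-1})=u_{\{[u,e]\ne1\}}.
\end{equation}

\begin{lemma}
\label{L: cutting}
If $f\in\mathcal W$ and $P\subseteq\Omega$ is constructible, then $f_P$ is a product of regular maps. In particular, $f_P\in\mathcal W$.
\end{lemma}

\begin{proof}
First let $u$ be regular, with $g$ as in the definition. By~\eqref{cut}, we also have $u_{\{[u,e]=1\}}\in\mathcal W$ for all $e\in\mathcal W$. At a point where $u\ne1$, property~($\ast$) shows that $e=1$ if and only if both $e$ and $geg^{-1}$ commute with $u$. Restricting twice, we get $u_{\{e=1\}}\in\mathcal W$. The sets $S$ such that $u_S\in\mathcal W$ for all regular $u$ are closed under complements and intersections. Hence they include all constructible sets.

Now let $x$ be one of the variables. Split $P\cap\{x\ne1\}$ into finitely many constructible sets $S$, on each of which a fixed variable $y$ does not commute with $x$. The map $u:=\mathbf u(x,y)$ is regular by Lemma~\ref{L: monster}. On $S$, both $x$ and $\mathbf w_2(u,xux^{-1})$ conjugate $u$ to $xux^{-1}$. After splitting further, we may therefore assume that $x=\mathbf w_2(u,xux^{-1})u^k$ on $S$ for a fixed $k$. Then
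\[
x_S=\mathbf w_2(u_S,xu_Sx^{-1})\,u_S^k
\]
on all of $G^r$. Thus $x_S$, and hence $x_P$, is a product of regular maps. Finally, $f_P$ is obtained by substituting $x_P$ for each variable $x$ in a word defining $f$.
\end{proof}

A \textit{partial frame} with \textit{support} $P$ is a pair $(\varphi,\psi)\in\mathcal W^2$ whose value is a frame at each point of $P$ and is $(1,1)$ elsewhere. The set $P$ is then a constructible subset of $\Omega$. Taking labels gives a map $P\to\Lambda$, which we call a \textit{label map} on $P$. By Lemma~\ref{L: cutting}, the restriction of a label map to a constructible subset is a label map.

\begin{lemma}
\label{L: labels}
The label maps on a given set $P$ are closed under all the operations $o_\nu$.
\end{lemma}

\begin{proof}
Let $(\varphi_1,\psi_1)$ and $(\varphi_2,\psi_2)$ be partial frames with support $P$. Choose a word $\mathbf f$ with $\mathbf f(a,b)=b_\nu^q$, and put
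\[
u:=\mathbf f(\varphi_1,\psi_1),\qquad u':=\mathbf f(\varphi_2,\psi_2),\qquad u'':=\varphi_2u'\varphi_2^{-1}.
\]
At each point of $P$, the values of $u'$ and $u''$ do not commute, so at least one of them does not commute with the value of $u$. Put $S:=\{[u,u']\ne1\}$ and $v:=u'_Su''_{P\setminus S}$. Then $v\in\mathcal W$ by Lemma~\ref{L: cutting}.

At a point of $P$, let the two frames be given by $z_1,z_2\in H$. There $(u,v)$ is the special pair $(z_1b_\nu^qz_1^{-1},zb_\nu^qz^{-1})$ with $z\in\{z_2,z_2a\}$, and $\chi(z)=\chi(z_2)$. Outside $P$, we have $u=v=1$. By Proposition~\ref{P: special pairs}(iv), the pair $(\mathbf w_5(u,v),\mathbf w_6(u,v))$ is a partial frame with the required label map.
\end{proof}

Let $\mathbf f\in\Id(G)$ be a word in $r$ variables. Its values in $E$ lie in $M$. Its exponent sums are divisible by $p$, so these values depend only on the images of the arguments in $G$. Thus $\mathbf f$ defines a map $\widehat{\mathbf f}\colon G^r\to M$, and
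\begin{equation}
\label{equivariance}
\widehat{\mathbf f}(zg_1z^{-1},\dots,zg_rz^{-1})=\chi(z)\widehat{\mathbf f}(g_1,\dots,g_r)\qquad(z\in H).
\end{equation}
This map vanishes outside $\Omega$, because the preimage in $E$ of a cyclic subgroup of $G$ is abelian of exponent $p$.

\begin{proposition}
\label{P: identities}
Let $\mathbf f\in\Id(G)$, and let $U$ be a submodule of $M$ containing all values of $\widehat{\mathbf f}$. Then $\Omega$ splits into finitely many constructible sets $P$, on each of which
\[
\widehat{\mathbf f}=\lambda_1e_1+\dots+\lambda_ke_k
\]
for some $k\ge0$, some constants $e_j\in U$ and some label maps $\lambda_j$ on $P$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L: cutting}, each variable agrees on $\Omega$ with a product of regular maps. Lift the variable to $E$ by replacing each factor $u$ with $\widetilde u$, and substitute these lifts into $\mathbf f$. Since $\widetilde u^{\,-1}=\widetilde{u^{-1}}$, we obtain regular maps $u_1,\dots,u_m$ such that
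\[
u_1\cdots u_m=1\quad\text{and}\quad\widehat{\mathbf f}=\widetilde u_1\cdots\widetilde u_m\quad\text{on }\Omega.
\]
Put $g_j:=u_1\cdots u_{j-1}$. By~\eqref{cocycle},
\[
\widehat{\mathbf f}=\sum_{j=2}^mc(g_j,u_j)\quad\text{on }\Omega.
\]
Where $g_j$ and $u_j$ commute, the $j$th summand is zero by Lemma~\ref{L: cocycle}. Elsewhere the pair $(u_j,g_ju_jg_j^{-1})$ is special, and
\[
g_j=\mathbf w_2(u_j,g_ju_jg_j^{-1})\,u_j^{k_j}\quad\text{for some }k_j\in\{0,\dots,p-1\}.
\]
Split $\Omega$ according to which of these alternatives holds for each $j$, and according to the values of the $k_j$. This gives finitely many constructible sets $P$.

By Proposition~\ref{P: special pairs}(ii), on each such $P$ the map $\widehat{\mathbf f}$ is a finite, possibly empty, sum of maps $\lambda m_0$, where $\lambda$ is a label map on $P$. Lemmas~\ref{L: operations} and~\ref{L: labels} convert this sum into the required form.
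\end{proof}

\section{Proof of the main results}
\label{sec: proof}

We first show that an identity of $G$ is controlled, within $\var E$, by its values in $M$.

\begin{lemma}
\label{L: deduction}
Let $\Sigma$ be a fully invariant subgroup of $\mathcal F$ with $\Id(E)\subseteq\Sigma\subseteq\Id(G)$. Then $\Sigma(E)$ is a submodule of $M$, and $\Sigma$ contains every word of $\Id(G)$ whose values in $E$ lie in $\Sigma(E)$. Every submodule of $M$ has the form $\Sigma(E)$ for some such $\Sigma$. Moreover, $\Id(G)\subseteq\mathcal F''\Id(E)$.
\end{lemma}

\begin{proof}
The subgroup $U:=\Sigma(E)$ of $M$ is normal in $\widetilde H$. So it is invariant under the units of $R$, and hence is a submodule.

Let $e\in U$. Since $G=\langle a,b\rangle$ is perfect, there are $\mathbf g\in\Sigma$ and two-variable words $\mathbf q_1,\dots,\mathbf q_m\in\mathcal F'$ with $e=\widehat{\mathbf g}(\mathbf q_1(a,b),\dots,\mathbf q_m(a,b))$. Put
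\[
\mathbf g_e(x,y):=\mathbf g(\mathbf q_1,\dots,\mathbf q_m)\in\Sigma.
\]
The word $\mathbf g$ is a product of $p$th powers and commutators, so $\mathbf g_e\in\mathcal F''\Id(E)$. By~\eqref{equivariance}, the map $\widehat{\mathbf g}_e$ sends a frame with label $\lambda$ to $\lambda e$. It sends $(1,1)$ to $0$.

Now let $\mathbf f\in\Id(G)$ have all its values in $U$. By Proposition~\ref{P: identities}, the map $\widehat{\mathbf f}$ is a finite sum of maps $\widehat{\mathbf g}_e(\varphi,\psi)$, where $e\in U$ and $(\varphi,\psi)$ is a partial frame. So, modulo $\Id(E)$, the word $\mathbf f$ is a product of substitution instances of words $\mathbf g_e$. Hence $\mathbf f\in\Sigma$ and $\mathbf f\in\mathcal F''\Id(E)$. The choice $\Sigma=\Id(G)$ gives the last claim of the lemma.

By Proposition~\ref{P: special pairs}(v) and Lemma~\ref{L: monster}, the word $\mathbf z(\mathbf u,x\mathbf ux^{-1})$ lies in $\Id(G)$ and takes a value $\lambda m_0$ in $E$. Thus $\Sigma(E)=M$ for $\Sigma=\Id(G)$, and a word $\mathbf g_e\in\Id(G)$ as above exists for every $e\in M$. The values of $\mathbf g_e(\mathbf a,\mathbf b)$ in $E$ generate the submodule $Re$. Given any submodule $U$, let $\Sigma$ consist of all words in $\Id(G)$ whose values in $E$ lie in $U$. This subgroup is fully invariant and contains $\Id(E)$. It also contains $\mathbf g_e(\mathbf a,\mathbf b)$ for all $e\in U$. Hence $\Sigma(E)=U$.
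\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: realization}]
Put $\mathbf V:=\var E$. This variety has exponent $p$ by Lemma~\ref{L: cocycle}. By Lemma~\ref{L: deduction}, the interval $[\var G,\mathbf V]$ is anti-isomorphic to the submodule lattice of $M$. Since $\mathbf T\subset\mathbf A_p\subset\var G$, it remains to show that every subvariety of $\mathbf V$ not containing $G$ is abelian.

Let $\Sigma\supseteq\Id(E)$ be fully invariant with $\Sigma\nsubseteq\Id(G)$. Take $r=2$, and let $\mathcal N$ be the normal subgroup of $\mathcal W$ formed by the maps defined by two-variable words from $\Sigma$. Let $(\varphi,\psi)$ be the partial frame defined by $(\mathbf a,\mathbf b)$; its support is $\Omega$. As $G$ is simple, $\Sigma(G)=G$. So $a=\mathbf g(a,b)$ for some two-variable word $\mathbf g\in\Sigma$. Then $\varphi=\mathbf g(\varphi,\psi)\in\mathcal N$, and likewise $\psi\in\mathcal N$.

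Let $u$ be regular, and write $u=u_1u_2$ with $u_1:=u_{\{[u,\varphi]\ne1\}}$. Every point where $u_2\ne1$ lies in $\Omega$. At such a point, $u_2$ commutes with $\varphi$ and therefore not with $\psi$. By~\eqref{cut},
\[
u_1=\mathbf w_1(u,\varphi u\varphi^{-1})\quad\text{and}\quad
u_2=\mathbf w_1(u_2,\psi u_2\psi^{-1}).
\]
Both maps are trivial modulo $\mathcal N$, by~\eqref{diagonal}. So $\mathcal N$ contains all regular maps. The map $[x,y]$ is trivial outside $\Omega$, and hence lies in $\mathcal N$ by Lemma~\ref{L: cutting}. This means that
\[
\mathcal F'\subseteq\Sigma\Id(G).
\]
Since $M$ is central in $E$, we have $[\Id(G),\mathcal F]\subseteq\Id(E)\subseteq\Sigma$. Therefore $\mathcal F''\subseteq[\mathcal F',\mathcal F]\subseteq\Sigma$. The last claim of Lemma~\ref{L: deduction} now gives $\Id(G)\subseteq\Sigma$. Hence $\mathcal F'\subseteq\Sigma$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: ACC+DCC} and Corollary~\ref{C: join}]
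Let $K$ be a countably infinite field of characteristic $p$. Apply Theorem~\ref{T: realization} to the vector space $K^2$. The subvarieties of the resulting variety $\mathbf V$ are
\[
\mathbf T\subset\mathbf A_p\subset\var G\subset\mathbf V_U\subset\mathbf V,
\]
where $U$ runs over the infinitely many one-dimensional subspaces of $K^2$, and the $\mathbf V_U$ are pairwise incomparable. Thus $\mathfrak L(\mathbf V)$ is infinite and has length four. Each $\mathbf V_U$ has four subvarieties and is covered by $\mathbf V$, and any two of them have join $\mathbf V$.

Suppose now that $\mathbf X$ is a group variety such that $\mathfrak L(\mathbf X)$ is infinite and has length at most three. Then $\mathbf X$ does not contain all abelian groups. So it has finite exponent, and $\mathfrak L(\mathbf X)$ has finitely many atoms, all abelian. Hence some atom $\mathbf A$ has three distinct covers properly contained in $\mathbf X$. Any two of them have meet $\mathbf A$ and join $\mathbf X$.

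In the free group of $\mathbf X$ of countably infinite rank, let $N_0$ and $N_1,N_2,N_3$ be the verbal subgroups corresponding to $\mathbf A$ and to these covers. Any two of $N_1,N_2,N_3$ intersect trivially and generate $N_0$. So each of them centralizes the other two, and $N_0$ is abelian. Thus $\mathbf X$ is metabelian of finite exponent, and hence locally finite. By the ACC, it is generated by a finite group. But the variety generated by a finite group is small by the theorem of Sheila Oates and Martin Powell~\cite{Oates-Powell-64}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C: lattices}]
(i) A finite distributive lattice is dual to the lattice of down-sets of some finite poset $X$. The latter is the submodule lattice of $\mathbb F_p^X$ over the incidence algebra of $X$ over $\mathbb F_p$.

(ii) The algebraic closure of $\mathbb F_p$ has continuum many pairwise non-isomorphic subfields $K$. The subspace lattice of $K^3$ has length three and determines $K$ up to isomorphism.

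In both cases, apply Theorem~\ref{T: realization}.
\end{proof}

\end{document}
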